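\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\pa}{p}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QA}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\half}{\tfrac12}
\newcommand{\bos}{\mathrm{bos}}

\title{The axiom of Felder and Kazhdan in supergravity}
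\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a local field theory with regular gauge symmetries, in any dimension, satisfies the axiom of Felder and Kazhdan if and only if its bosonic truncation does and no solution has a fermionic zero mode supported at a point. One such zero mode makes the axiom fail in every negative degree. This happens for the spinning string, but not for supergravity with a Rarita--Schwinger term in dimension $D\ge3$. For any real-analytic supersymmetric mechanical system coupled to $D=1$ supergravity, the Batalin--Vilkovisky cohomology is unbounded below exactly when some supersymmetry is classically unbroken. After quantization, the fermionic obstruction is the existence of a nontrivial twist.
\end{abstract}

In the Batalin--Vilkovisky (BV) formalism, the antifields are meant to resolve the field equations. Felder and Kazhdan \cite{FK} made this an axiom. Getzler \cite{G1} found that the spinning particle violates it, and has BV cohomology in every negative degree; he suggested that local supersymmetry is responsible. He later extended the calculation to curved targets \cite{G2}, and showed that Moyal quantization removes the classes \cite{G3}. Boffo and Cederwall \cite{BC} traced them to the nilpotence of the fermions, and removed them by an infinite tower of ghosts. They also record the question which this example raises: is it an isolated case, or do other models of supergravity behave in the same way?

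In this paper, we answer this question by a necessary and sufficient condition, valid in every dimension (Theorem~\ref{main}). The fermions obstruct the axiom precisely when their linearized equations have a solution which is supported at a point and is not pure gauge. The basic example is a delta-function gravitino. We assume that the gauge transformations have an exact symbol complex, but we make no regularity assumption on the field equations.

A Rarita--Schwinger term excludes such zero modes. The spinning string has them, and so violates the axiom in every negative degree. Its BV cohomology is nevertheless bounded below, so the two pathologies of the particle are distinct.

On the worldline, they occur together. We prove this for any number of supersymmetries and arbitrary real-analytic matter (Theorem~\ref{worldline}). For $N=1$, we calculate the cohomology below degree $-1$ for every supercharge. Finally, we determine when quantization removes the obstruction, for a mechanical system with any finite-dimensional gauge superalgebra (Theorem~\ref{quantum}).

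\section{The Koszul--Tate complex}

We work over $\CC$, with $D$ independent variables and finitely many fields $\Phi$. Each field has a ghost number $\gh(\Phi)\ge0$, a parity $\pa(\Phi)$, and an antifield $\Phi^+$ of ghost number $-1-\gh(\Phi)$ and the opposite parity.

Let $R$ be the algebra of differential expressions in the fields of ghost number $0$. These are polynomial in the fermions and in all differentiated fields. Their coefficients are regular functions on a smooth affine variety on which the bosonic fields are \'etale coordinates. Thus the inverse of a metric, and the square root of its determinant, are allowed. Let $R_\ell\subset R$ be the subalgebra of expressions of order at most $\ell$.

Adjoining the ghosts, the antifields and their derivatives to $R$, we obtain the algebra $\A$. Its quotient by total derivatives is the space $\F$ of functionals. A solution of the classical master equation determines a differential $\s$ on $\A$, which preserves the ideal $\I$ generated by the ghosts and their derivatives. The quotient
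\[
  \K=\A/\I
\]
is the Koszul--Tate complex. Its differential $\delta$ is $R$-linear. We call a complex \emph{acyclic} if it has no cohomology in negative degree, and \emph{exact} if it has no cohomology at all.

The axiom of Felder and Kazhdan is that $\K$ is acyclic. We use it in this form, as in \cite{BC} and the examples of \cite{G1}. (Modulo total derivatives, rigid symmetries contribute to $H^{-1}$ in any theory; see \cite{BBH}.)

A \emph{formal solution} is a homomorphism $m:R\to\CC$ which annihilates $\delta\K^{-1}$. In other words, it is a Taylor series solving the field equations, with vanishing fermions. We write $\m$ for its kernel, and $R_\m$, $\K_\m$ for the localizations.

Since $R$ has countable dimension, all of its maximal ideals have residue field $\CC$. At a maximal ideal which is not a solution, $1$ is a coboundary. Hence the axiom holds if and only if $\K_\m$ is acyclic for every formal solution.

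Call a homogeneous element $f$ \emph{fermionic} if $\gh(f)+\pa(f)$ is odd. The fermionic elements generate a differential ideal. The quotient $\K^\bos$ is the Koszul--Tate complex of the bosonic truncation of the theory.

\section{Zero modes supported at a point}

Fix a formal solution $m$. Let $\mathfrak n\subset\K$ be the ideal generated by $\m$ and the antifields with their derivatives, and consider the linearized complex
\[
  L=\mathfrak n/\mathfrak n^2 .
\]
Identify $\p^I\Phi^+$, up to sign, with the variation of $\Phi$ by the $I$th derivative of the delta function at the origin. Then $L^{-1}$ is the space of variations of the physical fields supported at the origin, and $L^{-1}\to L^0$ is the linearized field equation. Likewise, $L^{-2}$ is the space of gauge parameters supported at the origin, and $L^{-2}\to L^{-1}$ is their action on $m$.

Let $Z(m)$ be the fermionic part of $H^{-1}(L)$. We call its nonzero elements \emph{fermionic zero modes supported at a point}.

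The gauge symmetries are \emph{regular} at $m$ if the antifields can be given positive integer weights, with $w(\p^I\Phi^+)=w(\Phi^+)+|I|$, such that
\begin{enumerate}[(a)]
\item every variable $\p^I\Psi^+$ occurring in $\delta\Phi^+$ has weight at most $w(\Phi^+)$;
\item the associated graded complex of $L^{<0}$ is exact in degrees $\le-2$.
\end{enumerate}
The complex in (b) consists of free modules over $\CC[\kappa_1,\dots,\kappa_D]$. Its differentials are the principal symbols of the gauge transformations and of their reducibilities.

For Yang--Mills fields, gravitini and $p$-form fields with their usual ghosts, the symbols are $\epsilon\mapsto\kappa\wedge\epsilon$, and (b) is the exactness of the Koszul complex of $\kappa$. For a frame field, the symbol $(v,\lambda)\mapsto\kappa_\mu v_\nu+\lambda_{[\mu\nu]}$ is injective. Terms which are triangular with respect to these blocks, such as the action of diffeomorphisms on forms, do not affect exactness.

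Regularity allows us to cancel the Noether identities against some of the field equations.

\begin{lemma}\label{split}
If the gauge symmetries are regular at $m$, there is an isomorphism of differential graded algebras
\[
  \K_\m\cong R_\m[\xi_a]\otimes\CC[\eta_i,\delta\eta_i] .
\]
Here the generators are homogeneous, $\gh(\xi_a)=-1$, $\gh(\eta_i)\le-2$, and $E_a=\delta\xi_a$ lies in $\m$.
\end{lemma}

\begin{proof}
Let $\K_w\subset\K_\m$ be generated over $R_\m$ by the antifield variables of weight at most $w$. By (a), it is a subcomplex. The variables $z_j$ of weight exactly $w$ span a finite-dimensional complex, the weight $w$ part of the complex in (b). Denote its differential by $d$. By (b), it has a basis $\{\eta_i,d\eta_i,\xi_a\}$ with degrees as stated.

Each of the elements $\eta_i$, $\delta\eta_i$, $\xi_a$ of $\K_w$ is a sum of two terms. The first is an $R_\m$-linear combination of the $z_j$ of the same ghost number. The second is a polynomial over $\K_{w-1}$ in the $z_j$ of greater ghost number. The matrix of the first terms is invertible modulo $\m$, hence invertible. So these elements freely generate $\K_w$ over $\K_{w-1}$, and the lemma follows by induction on $w$.
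\end{proof}

The second factor has cohomology $\CC$. For a set $J$ of indices, let
\[
  K(J)=R_\m[\xi_a\mid a\in J],\qquad\delta\xi_a=E_a ,
\]
be the Koszul complex, and write $K$ when $J$ consists of all the indices. Then $\K_\m$ is quasi-isomorphic to $K$, and $\K^\bos_\m$ to $K^\bos$. Linearizing the isomorphism of Lemma~\ref{split}, we see that
\begin{equation}\label{relations}
  Z(m)\cong\ker\bigl(\operatorname{span}\{\xi_a\mid E_a\text{ is odd}\}\longrightarrow\m/\m^2\bigr).
\end{equation}

\section{The axiom of Felder and Kazhdan}

There are infinitely many equations $E_a$, and the antifields of the odd ones are commuting variables. A cocycle built from a few of the equations might therefore become a coboundary when the others are included. The next lemma shows that cohomology cannot be lost altogether in this way, even in a single degree.

\begin{lemma}\label{descent}
Let $k>0$ and let $J$ be finite. If $H^{-k}(K)=0$, then $H^{-k}(K(J))=0$. The same holds for the bosonic truncation.
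\end{lemma}

\begin{proof}
Fix $n>0$. For each $a\notin J$, introduce a variable $y_a$ with ghost number $0$ and the parity of $E_a$. Let $Y_n$ be the free supercommutative algebra on these variables, modulo the monomials of degree $n$. Give $K\otimes Y_n$ the differential
\[
  \delta y_a=0,\qquad
  \delta\xi_a=\begin{cases}E_a,&a\in J,\\ E_a-y_a,&a\notin J.\end{cases}
\]
The filtration by degree in the $y_a$ is finite, and its quotients are direct sums of copies of $K$. Hence $H^{-k}(K\otimes Y_n)=0$.

The projection from $K(J)$ to $K(J)/\m^nK(J)$ factors through maps of complexes
\[
  K(J)\longrightarrow K\otimes Y_n\longrightarrow K(J)/\m^nK(J),
\]
where the second map sends $y_a$ to $E_a$ and $\xi_a$ to $0$, for $a\notin J$. Thus every cocycle $z\in K(J)^{-k}$ is a coboundary modulo $\m^n$, for every $n$.

Choose $\ell$ such that $z$ and the $E_a$, $a\in J$, are defined over $(R_\ell)_\m$. Evaluating the derivatives of order greater than $\ell$ at $m$ gives a local retraction $R_\m\to(R_\ell)_\m$. So $z$ is a coboundary modulo every power of $\m$ in the Koszul complex over $(R_\ell)_\m$. In each degree, this complex is a finitely generated module over a Noetherian local ring. By Krull's intersection theorem, $z$ is a coboundary.
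\end{proof}

The second ingredient is a known fact about odd regular elements (compare \cite{Schmitt}). We include the standard Koszul duality argument.

\begin{lemma}\label{odd}
Let $B=\CO\otimes\Lambda$, where $\CO$ is a regular local algebra over $\Bbbk=\mathbb R$ or $\CC$ with residue field $\Bbbk$, and $\Lambda$ is a finitely generated exterior algebra. If $S$ is an odd element of the square of the maximal ideal of $B$, there exists $f\in B$ with $Sf=0$ and $f\notin SB$.
\end{lemma}

\begin{proof}
Suppose that multiplication by $S$ is exact. Exactness passes to the quotient by an even element which is not a zero-divisor. Dividing by a regular system of parameters of $\CO$, we may assume that $B=\Lambda$.

Then $M=\Lambda/S\Lambda$ has a minimal free resolution in which each term has rank one and each differential is $S$. Thus $\Ext^j_\Lambda(M,\Bbbk)$ is one-dimensional for all $j\ge0$. The ring $\Ext^*_\Lambda(\Bbbk,\Bbbk)$ is a polynomial ring generated in degree $1$. By induction on the length of a finite-dimensional module $M$, its module $\Ext^*_\Lambda(M,\Bbbk)$ is finitely generated. But the generators of the ring act through the linear parts of the differentials in the minimal resolution, and these are zero. This is a contradiction.
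\end{proof}

\begin{theorem}\label{main}
Let $m$ be a formal solution at which the gauge symmetries are regular.
\begin{enumerate}[(i)]
\item If $Z(m)\ne0$, then $H^{-k}(\K_\m)\ne0$ for every $k>0$.
\item If $Z(m)=0$, then $\K_\m$ is acyclic if and only if $\K^\bos_\m$ is acyclic.
\end{enumerate}
Thus a theory with regular gauge symmetries satisfies the axiom of Felder and Kazhdan if and only if its bosonic truncation does, and no formal solution has a fermionic zero mode supported at a point.
\end{theorem}

\begin{proof}
(i) By \eqref{relations}, after a linear change of finitely many of the $\xi_a$, one of the odd equations $S=E_a$ lies in $\m^2$. Its antifield $\xi_a$ is even, so
\[
  H^{-k}(K(\{a\}))\cong\{f\in R_\m\mid Sf=0\}/SR_\m,\qquad k>0 .
\]
Choose $\ell$ with $S\in R_\ell$, and apply Lemma~\ref{odd} to $(R_\ell)_\m$. The retraction $R_\m\to(R_\ell)_\m$ shows that the resulting element $f$ does not lie in $SR_\m$. Hence $H^{-k}(K(\{a\}))\ne0$, and $H^{-k}(K)\ne0$ by Lemma~\ref{descent}.

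(ii) The complex $K$ is the union of the complexes $K(J)$ with $J$ finite. By Lemma~\ref{descent}, it is acyclic if and only if all of these are. The same is true of $K^\bos$. It therefore suffices to compare $K(J)$ and $K(J)^\bos$ for finite $J$.

Write $R_\m=\CO\otimes\Lambda[\theta_1,\theta_2,\dots]$, where $\CO=R_\m^\bos$. The equations $E_a$, $a\in J$, involve only finitely many of the $\theta_i$. The others generate a tensor factor with zero differential, which we discard.

By \eqref{relations}, the odd equations have linearly independent differentials at $m$. We may therefore take them to be among the free odd generators over $\CO$; call the remaining generators $\theta'$. Dividing by the odd equations and their antifields gives a quasi-isomorphism
\[
  K(J)\longrightarrow K'=\bigl(\CO\otimes\Lambda[\theta']\bigr)[\xi_a\mid a\in J,\ E_a\text{ even}] .
\]
Filter $K'$ by the powers of the ideal $(\theta')$. This filtration is finite, and its quotients are direct sums of copies of the bounded complex $K(J)^\bos$. If the latter is acyclic, so is $K'$.

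Otherwise, let $-k<0$ be the lowest degree in which $K(J)^\bos$ has cohomology. The last nonzero step $K''$ of the filtration is a copy of $K(J)^\bos$, and $H^{-k-1}(K'/K'')=0$. Thus $H^{-k}(K'')$ injects into $H^{-k}(K')$, and $K'$ is not acyclic.
\end{proof}

For the spinning particle, the equation of the gravitino is $p_\mu\theta^\mu$. It lies in $\m^2$ when $p=0$, and a delta-function gravitino is then a zero mode.

\section{Supergravity: $D\ge3$}

Consider a theory in dimension $D\ge3$ with regular gauge symmetries and an invertible frame field, whose fermions are gravitini $\psi_\mu$ and spinors $\lambda$. Suppose that at each formal solution the following hold.
\begin{enumerate}[(a)]
\item The linearized fermionic equations are of first order. Up to an invertible factor on the left, their symbol is a direct sum of Rarita--Schwinger symbols $\Gamma^{\mu\nu\rho}\kappa_\nu\psi_\rho$ and Dirac symbols $\Gamma^\mu\kappa_\mu\lambda$.
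\item Each gravitino has a local supersymmetry, whose only term containing a derivative of the parameter $\epsilon$ is the term $\p_\mu\epsilon$ in the variation of that gravitino.
\end{enumerate}
This is the usual form of a two-derivative supergravity theory.

\begin{corollary}
Such a theory satisfies the axiom if and only if its bosonic truncation does.
\end{corollary}

\begin{proof}
Consider a solution of the linearized fermionic equations which is a distribution of order $n$ supported at the origin. Its leading part is a homogeneous polynomial $(\psi_\mu(\kappa),\lambda(\kappa))$ of degree $n$, annihilated by the symbol.

Where $\kappa^2\ne0$, the Dirac equation gives $\lambda=0$. Let $i,j$ index an orthonormal basis of $\kappa^\perp$. The Rarita--Schwinger equation gives $\Gamma^{ij}\psi_j=0$. Contracting with $\Gamma_i$, we obtain $(D-2)\Gamma^j\psi_j=0$, and hence $\psi_i=0$. Thus $\kappa\wedge\psi=0$ identically.

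It follows that $\psi_\mu=\kappa_\mu\epsilon$ for a polynomial $\epsilon$ of degree $n-1$, which is zero if $n=0$. Subtracting the corresponding supersymmetry transformation lowers the order of the solution. By induction, $Z(m)=0$.
\end{proof}

This agrees with the treatment of such theories as regular in the literature on local BRST cohomology \cite{BBH,Brandt}. The failure of the axiom requires a degenerate fermionic kinetic term, as in dimensions $1$ and $2$, where the gravitino is a Lagrange multiplier.

\section{The spinning string: $D=2$}

We first recall the reduction of a first-order theory to its phase space, due to Barnich and Grigoriev \cite{BG}. Let $(\C,\s)$ be the Batalin--Fradkin--Vilkovisky (BFV) algebra of the constraints. The BV algebra $\A$ is generated by the $\tau$-derivatives of superfields $z+d\tau\,z^{(1)}$, one for each coordinate $z$ of $\C$. Its differential is the sum of the BFV differential and the de Rham differential in $\tau$.

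Give $\p_\tau$ and $z^{(1)}$ weight one. Contraction with $\tau\p_\tau$ is a homotopy from the weight operator to zero, and $\C$ is the subspace of weight zero. Hence
\begin{equation}\label{BFV}
  H^*(\A,\s)\cong H^*(\C,\s).
\end{equation}

The Neveu--Schwarz--Ramond string in a flat target of dimension $d$ has fields $x^\mu$, $p_\mu$, $\theta^\mu_\pm$, $e_\pm$ and $\psi_\pm$, depending on $(\tau,\sigma)$. We take $R$ to be polynomial in all of them. Put $\p_\pm=\pm\p_\sigma$, and
\[
  J_\pm=\frac{p+\p_\pm x}{\sqrt2},\qquad
  G_\pm=J_\pm\cdot\theta_\pm,\qquad
  T_\pm=\half\bigl(J_\pm\cdot J_\pm-\theta_\pm\cdot\p_\pm\theta_\pm\bigr).
\]
The first-order Lagrangian is
\[
  p\cdot\p_\tau x+\sum_\pm\bigl(-\half\,\theta_\pm\cdot\p_\tau\theta_\pm-e_\pm T_\pm+\psi_\pm G_\pm\bigr).
\]
The constraints form two commuting copies of the centreless superconformal algebra. We use the usual ghosts $c_\pm,\gamma_\pm$, with momenta $b_\pm=e^+_\pm$ and $\beta_\pm=\psi^+_\pm$.

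The algebra $\C$ is generated by $x$ and by the variables $\p_\pm^n\Phi_\pm$, where $\Phi$ runs through the following table.
\[
\begin{array}{c|cccccc}
  \Phi&J&\theta&c&\gamma&b&\beta\\ \hline
  h&1&1/2&-1&-1/2&2&3/2\\
  \gh&0&0&1&1&-1&-1
\end{array}
\]
We need only the terms of $\s$ which contain $c_\pm$. Suppressing the subscript $\pm$, these are
\begin{equation}\label{weights}
  \s\Phi=c\,\p\Phi+h\,(\p c)\,\Phi+\cdots\quad(\Phi\ne c),\qquad
  \s c=c\,\p c+\cdots ,
\end{equation}
together with $\s x=(c_+J_++c_-J_-)/\sqrt2+\cdots$.

\begin{corollary}
For the spinning string, in every target dimension, $H^{-k}(\A/\I,\s)\ne0$ for all $k>0$. On the other hand, $H^{-k}(\A,\s)=0$ for $k>0$, and $H^{-k}(\F,\s)=0$ for $k>2$.
\end{corollary}

\begin{proof}
Give the antifields of the physical fields weight $1$, and those of the ghosts weight $2$. The component of the symbol of the gauge transformations from $(c_\pm,\gamma_\pm)$ to $(e_\pm,\psi_\pm)$ is $\kappa_\tau$ times an invertible matrix, plus a multiple of $\kappa_\sigma$. It is therefore injective, and the gauge symmetries are regular.

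Let $m$ be a formal solution with $J_+=0$ at the origin, for instance one with $x=p=0$. Then $G_+\in\m^2$, so the antifield of $\psi_+$ is a cocycle in $L^{-1}$. It has weight $1$, while the leading part of any nonzero coboundary has weight at least $2$. Thus $Z(m)\ne0$, and Theorem~\ref{main} gives the first assertion.

For the second, we use the conformal weight homotopy (compare \cite{BTV,BKK}). Let
\[
  \iota=\sum_\pm\frac{\p}{\p(\p_\pm c_\pm)} .
\]
By \eqref{weights}, the derivation $[\s,\iota]$ multiplies $\p^n\Phi$ by $n+h$, and annihilates $x$. By the table, the sum of this eigenvalue and the ghost number is non-negative on every generator. Hence $[\s,\iota]$ is invertible in negative ghost number, and $H^{-k}(\A,\s)=0$ for $k>0$ by \eqref{BFV}.

Let $\A_+$ be the subcomplex of polynomials without constant term. The algebraic Poincar\'e lemma \cite{BBH} gives an exact sequence of complexes
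\[
  0\to\A_+\to\A_+\oplus\A_+\to\A_+\to\F/\CC\to0 ,
\]
and the last assertion follows.
\end{proof}

The zero mode in this proof is a delta-function gravitino, the configuration which gives rise to picture-changing operators \cite{VV}. It occurs at every point of a solution where $J_+$ vanishes.

\section{The Batalin--Vilkovisky cohomology of worldline supergravity: $D=1$}

In this section, $R$ is the algebra of functions on a connected symplectic supermanifold $M$, which is either real-analytic, or smooth and affine over $\CC$. In both cases, $R=\Gamma(M_0,\Lambda\CE)$ for a vector bundle $\CE$ on the reduced manifold $M_0$. Moreover, coherent sheaves on $M_0$ are generated by their global sections and have no higher cohomology. (In the analytic case, see \cite{Cartan,Grauert}.)

Let $Q_1,\dots,Q_N$ be odd functions such that
\[
  \{Q_i,Q_j\}=2\delta_{ij}H .
\]
Write $\Q_i=\{Q_i,-\}$ and $\sH=\{H,-\}=\Q_i^2$. Coupling to supergravity imposes the constraints $Q_i$ and $H$. The BFV algebra is $\C=R[b,\beta_i,c,\gamma_i]$, where $b$ and $c$ are odd, $\beta_i$ and $\gamma_i$ are even, and
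\begin{gather*}
  \s f=\sum_i\gamma_i\Q_if+c\,\sH f\quad(f\in R),\qquad
  \s c=-\sum_i\gamma_i^2,\qquad\s\gamma_i=0,\\
  \s b=H,\qquad\s\beta_i=Q_i-2\gamma_ib .
\end{gather*}
By \eqref{BFV}, this complex calculates $H^*(\A,\s)$. As in \cite{G1}, the total derivative is homotopic to zero, so $H^*(\A,\s)$ injects into $H^*(\F,\s)$.

Let $K=R[b,\beta_i]$ be the Koszul complex, with $\delta b=H$ and $\delta\beta_i=Q_i$. Extend $\Q_i$ to $K$ by $\Q_ib=0$ and $\Q_i\beta_j=-2\delta_{ij}b$. It anticommutes with $\delta$, and
\[
  \s=\delta+\sum_i\gamma_i\Q_i+c\,\sH-\sum_i\gamma_i^2\,\frac{\p}{\p c} .
\]

A \emph{Killing spinor} at $m\in M_0$ is a nonzero vector $u$, over the ground field, such that $\sum_iu_iQ_i\in\m^2$. Equivalently, the supersymmetry $\sum_iu_i\Q_i$ vanishes at $m$. Applying it to the $Q_j$ shows that $H(m)=0$.

We will construct cocycles in $\C$ from cocycles in $K$. The flow of $H$ could obstruct this, but the following lemma shows that it does not.

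\begin{lemma}\label{moyal}
Let $Q=Q_1$. If $f\in R$ and $Qf=0$, then $\sH f\in QR$.
\end{lemma}

\begin{proof}
Since $QR$ is the space of sections of a coherent sheaf, it is enough to check this in the completion at each point. There we may choose Darboux coordinates and form the Moyal product
\[
  f\star g=fg+\tfrac\hbar2\{f,g\}+\hbar^2B(f,g)+\cdots .
\]
The operator $B$ is graded symmetric, so $B(Q,Q)=0$ and $Q\star Q=\hbar H+O(\hbar^3)$. The coefficient of $\hbar^2$ in the equation $(Q\star Q)\star f=Q\star(Q\star f)$ is
\[
  \half\sH f=Q\,B(Q,f)+\tfrac14\sH f+B(Q,Qf).
\]
If $Qf=0$, it follows that $\sH f=4Q\,B(Q,f)$.
\end{proof}

\begin{theorem}\label{worldline}
\begin{enumerate}[(i)]
\item If there is a Killing spinor with $u\cdot u\ne0$, then $H^{-k}(\A,\s)\ne0$ for every $k>0$.
\item If there is no Killing spinor, then $H^{-k}(\A,\s)=0$ for $k\ge2$. This also holds for $k=1$, unless $H$ vanishes identically on $M_0$.
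\item If $N=1$, put $\CH_Q=\{f\in R\mid Qf=0\}/QR$. For each $k\ge2$, there is an exact sequence
\[
  0\longrightarrow\CH_Q\longrightarrow H^{-k}(\A,\s)\longrightarrow\CH_Q\longrightarrow0 .
\]
\end{enumerate}
In particular, if $M$ is real-analytic, or if $N=1$, the cohomology is unbounded below if and only if there is a Killing spinor.
\end{theorem}

\begin{proof}
(i) After a rotation, we may suppose that $Q=Q_1$ lies in $\m^2$. The kernel of multiplication by $Q$ is a coherent sheaf, and is generated by its global sections. By Lemma~\ref{odd} and Krull's theorem, there are $f\in R$ and $n>0$ such that
\begin{equation}\label{f}
  Qf=0,\qquad f\notin QR+\m^n .
\end{equation}
By Lemma~\ref{moyal}, $\sH f=Qg$ for some $g\in R$.

Suppose that $H^{-k}(\C)=0$. Multiplication by $\gamma_1$ is an injective map of complexes of degree $1$, so there is an exact sequence
\[
  H^{-k}(\C)\to H^{-k}(\C/\gamma_1\C)\to H^{-k}(\C).
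\]
Repeating this argument for each $\gamma_i$, we see that $H^{-k}(\bar\C)=0$, where $\bar\C=\C/(\gamma_1,\dots,\gamma_N)$.

Now proceed as in Lemma~\ref{descent}. Let $Y_n$ be generated by an even variable $y$ and odd variables $y_2,\dots,y_N$, modulo the monomials of degree $n$. Deform the differential of $\bar\C\otimes Y_n$ by setting
\[
  \s b=H-y,\qquad\s\beta_i=Q_i-y_i\quad(i\ge2).
\]
Filtering by degree in the new variables shows that $H^{-k}(\bar\C\otimes Y_n)=0$. Hence the cocycle
\[
  z=\beta_1^kf+\frac{c\,\beta_1^{k+1}g}{k+1}
\]
is a coboundary in this complex.

There is a map of complexes from $\bar\C\otimes Y_n$ to $(R/\m^n)[\beta_1]$, with differential $Q\,\p/\p\beta_1$. It sends $y$ to $H$ and $y_i$ to $Q_i$, and annihilates $b$, $c$ and $\beta_2,\dots,\beta_N$. It takes $z$ to $\beta_1^kf$, which is not a coboundary by \eqref{f}. This is a contradiction.

(ii) The linear parts of the $Q_i$ are pointwise independent sections of $\CE$. Choosing a complement $\CE'$ to their span, we have
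\[
  R=\Gamma(M_0,\Lambda\CE')\otimes\Lambda[Q_1,\dots,Q_N].
\]
Thus $K$ is quasi-isomorphic to $(R/(Q_i))[b]$, and $H^{-k}(K)=0$ for $k\ge\ell$, where $\ell=2$. If $H$ is not identically zero on $M_0$, it is not a zero-divisor in $R/(Q_i)$, and we may take $\ell=1$.

The subcomplex $K'=K^{\le-\ell}\oplus\delta K^{-\ell}$ is exact, and is preserved by $R$ and the $\Q_i$. Let $W=K'[c,\gamma_i]\subset\C$. The quotient $\C/W$ vanishes in degrees $\le-\ell$, so it suffices to prove that $W$ is exact.

Put $W_j=W/(\gamma_1,\dots,\gamma_j)W$. The complex $W_N=K'[c]$ is exact. If $W_j$ is exact, then $\gamma_j$ acts bijectively on $H^*(W_{j-1})$, and so
\[
  H^*(W_{j-1})=H^*(W_{j-1}[\gamma_j^{-1}]).
\]
The Poisson bracket induces a non-degenerate form on $\CE$. Hence there are odd functions $\chi_j$ such that $\Q_i\chi_j-\delta_{ij}$ is nilpotent. Then $\s\chi_j-\gamma_j$ is nilpotent, and $\s\chi_j$ becomes invertible when $\gamma_j$ does. Multiplication by $\chi_j(\s\chi_j)^{-1}$ is a contracting homotopy for $W_{j-1}[\gamma_j^{-1}]$. By descending induction, $W_0=W$ is exact.

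(iii) The ideal $(c,\gamma^2)$ equals $cK[\gamma]\oplus\s(cK[\gamma])$, and $\s$ is injective on the first summand. So this ideal is exact, and $\C$ is quasi-isomorphic to $K\oplus\gamma K$. We obtain exact sequences
\[
  0\to\coker\bigl(\Q|H^{-k-1}(K)\bigr)\to H^{-k}(\C)\to\ker\bigl(\Q|H^{-k}(K)\bigr)\to0 .
\]
For $k\ge2$, the subcomplex $R[\beta]\subset K$ and its quotient $bR[\beta]$ have cohomology $\beta^k\CH_Q$ and $b\beta^{k-1}\CH_Q$ in degree $-k$. If $Qf=0$, then
\[
  \Q(\beta^kf)=-2k\,b\beta^{k-1}f+\beta^k\Q f
\]
is a cocycle in $K$. Thus the connecting maps out of degrees $\le-2$ vanish, and
\[
  H^{-k}(K)=\beta^k\CH_Q\oplus\Q(\beta^k\CH_Q),
\]
with $\Q$ injective on the first summand. By Lemma~\ref{moyal}, $\Q^2=\sH$ annihilates that summand. The kernel and cokernel of $\Q$ are therefore both isomorphic to $\CH_Q$.
\end{proof}

For the spinning particle, $\CH_Q$ consists of the elements $f(x)\theta^1\cdots\theta^d$, and (iii) gives the two families of classes found in \cite{G1,G2}. The theorem leaves open the case of a complex system with $N\ge2$ all of whose Killing spinors are null. It also does not treat a gauged R-symmetry, although Theorem~\ref{main} applies to both situations.

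\section{Quantization}

Let $\g=\g_0\oplus\g_1$ be a complex Lie superalgebra of dimension $r|n$. Let $\QA$ be an associative superalgebra with a quantum moment map $U\g\to\QA$. We assume that $\QA$ has countable dimension and finite global dimension. Examples are the tensor products of Weyl and Clifford algebras, and the algebras of differential operators on vector bundles over smooth affine varieties.

The quantum BFV algebra $\C_q$ is the tensor product of $\QA$ with the Weyl--Clifford algebra of the ghosts $(c,\gamma)$ and their momenta $(b,\beta)$. Its differential is the commutator with the BRST charge. Writing ghosts to the left of momenta identifies it, as in \cite{KS}, with the Chevalley--Eilenberg complex
\[
  \C_q=C^*(\g,K_q),\qquad K_q=C_*(\g,\QA).
\]
Here the chain complex $K_q$ is formed using right multiplication on $\QA$, and $\g$ acts on $K_q$ by the adjoint action. Total complexes are formed with direct sums.

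The quantum form of the axiom is the vanishing of
\[
  H^{-k}(K_q)=\Tor_k^{U\g}(\QA,\CC),\qquad k>0 .
\]
Its strong form allows any $\g$-module in place of $\CC$. This says that $\QA$ is a flat right $U\g$-module.

A \emph{nilpotent supercharge} is a nonzero element $Q\in\g_1$ with $[Q,Q]=0$. The associated \emph{twist} of $\QA$ is the cohomology of $[Q,-]$ (see \cite{DS,CL}).

\begin{lemma}\label{twist}
The following are equivalent:
\begin{enumerate}[(a)]
\item the twist of $\QA$ by $Q$ vanishes;
\item $Qh+hQ=1$ for some odd $h\in\QA$;
\item right multiplication by $Q$ on $\QA$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The twist is an algebra, and vanishes if and only if $1$ is a coboundary. Thus (a) and (b) are equivalent, and they clearly imply (c).

If (c) holds, there is an exact sequence $0\to\QA Q\to\QA\to\QA Q\to0$ of left modules. So $\QA Q$ is an arbitrarily high syzygy, hence projective, and the sequence splits. A splitting gives a left-linear contracting homotopy, which is right multiplication by an element of $\QA$. Its odd part satisfies (b).
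\end{proof}

Call a $\g$-module \emph{admissible} if it has countable dimension and every nilpotent supercharge acts exactly on it. By the K\"unneth formula, this property is preserved by tensoring with any module of countable dimension.

The next lemma develops the device of inverting the superghost used in \cite{G1}. The comparison of homology with cohomology by a change of picture appears in \cite{MS}. For finite-dimensional modules, nilpotent supercharges are related to homological dimension in \cite{Bogvad,DS,DK}.

\begin{lemma}\label{duality}
There is a one-dimensional module $\chi$ with the following property. For every complex $V$ of admissible modules concentrated in degrees $\le0$, there are natural isomorphisms
\[
  H^j(\g,V)\cong H_{r-j}(\g,V\otimes\chi).
\]
\end{lemma}

\begin{proof}
The Chevalley--Eilenberg differential is a differential operator in the variables $\gamma_i$. It therefore acts on $V\otimes\Lambda[c]\otimes\mathcal M$, for any module $\mathcal M$ over their Weyl algebra. Apply this to the exact \v Cech sequence
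\[
  0\to\CC[\gamma]\to\bigoplus_i\CC[\gamma][\gamma_i^{-1}]\to\cdots\to\CC[\gamma][(\gamma_1\cdots\gamma_n)^{-1}]\to\Delta\to0 .
\]
The module $\Lambda[c]\otimes\Delta$ is freely generated under $b$ and $\beta$ by the vector $c^1\cdots c^r(\gamma_1\cdots\gamma_n)^{-1}$, which is annihilated by all the ghosts. Moving ghosts to the right of momenta changes the differential by the supertrace of the adjoint action, which defines $\chi$. Thus the last complex is $C_*(\g,V\otimes\chi)$, with its generating vector in degree $r-n$. The lemma follows if the $n$ intermediate complexes are exact.

Let $P$ be a localization of $\CC[\gamma]$ in which some $\gamma_i$ is inverted. Since $V$ is the union of its bounded subcomplexes $V^{\ge-p}$, we may assume that $V$ is a single module. Filter $V\otimes\Lambda[c]\otimes P$ by the sum of the ghost number and the degree in $c$. This filtration is finite in each ghost number.

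The first differential of the spectral sequence is the Koszul differential of the quadrics $[\gamma,\gamma]$. The next page is therefore $V\otimes\mathcal N$, with differential $\sum_i\gamma_iQ_i$. Here the $Q_i$ are a basis of $\g_1$, and $\mathcal N$ is a finitely generated module over $\bar P=P/([\gamma,\gamma])$.

We claim that this differential is exact for every finitely generated $\bar P$-module $\mathcal N$. By a prime filtration, it suffices to treat $\mathcal N=\bar P/\mathfrak p$. Suppose that $\mathfrak p$ is maximal among the primes for which the claim fails. It is not a maximal ideal, since the closed points of $\bar P$ are nilpotent supercharges and $V$ is admissible.

By the choice of $\mathfrak p$, every element outside $\mathfrak p$ acts bijectively on the cohomology. So the cohomology is a vector space over the field of fractions of $\bar P/\mathfrak p$. This field has uncountable dimension over $\CC$, whereas the cohomology has countable dimension. Hence the cohomology vanishes, a contradiction.
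\end{proof}

\begin{theorem}\label{quantum}
\begin{enumerate}[(i)]
\item The algebra $\QA$ is flat over $U\g$ if and only if it is flat over $U\g_0$ and all of its twists vanish.
\item In that case, $H^j(\C_q)\cong H^j(\g,\QA/\QA\g)$, and this is zero unless $0\le j\le r$.
\item Let $\g$ be the algebra $[Q_i,Q_j]=2\delta_{ij}H$ of worldline supergravity. If some twist of $\QA$ is nonzero, then $H^{-k}(K_q)\ne0$ for every $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the Poincar\'e--Birkhoff--Witt theorem, flatness over $U\g$ implies flatness over $U\g_0$, and over $\Lambda[Q]$ for each nilpotent supercharge $Q$. The twists then vanish by Lemma~\ref{twist}.

Conversely, if the twists vanish, $\QA$ is admissible under right multiplication. For a finitely generated module $V$, Lemma~\ref{duality} gives
\[
  \Tor_k^{U\g}(\QA,V)=H_k(\g,\QA\otimes V)\cong H^{r-k}(\g,\QA\otimes V\otimes\chi^{-1}).
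\]
Filter the cochains by their degree $p\ge0$ in $\gamma$. The right-hand side is then built from subquotients of finitely many groups $H^{r-k-p}(\g_0,\QA\otimes V_p)$, for certain $\g_0$-modules $V_p$. By Poincar\'e duality for $\g_0$, each of these has the form $\Tor^{U\g_0}_{k+p}(\QA,V_p')$. They vanish for $k>0$, since $\QA$ is flat over $U\g_0$.

(ii) By (i), the map $K_q\to\QA/\QA\g$ is a quasi-isomorphism. The terms of $K_q$ are admissible under the adjoint action, since the twists vanish. On $\QA/\QA\g$, the adjoint action is left multiplication, so this module is admissible by Lemma~\ref{twist}(b).

Lie superalgebra homology preserves quasi-isomorphisms of complexes concentrated in degrees $\le0$. Applying Lemma~\ref{duality} twice, we obtain
\[
  H^j(\C_q)\cong H_{r-j}(\g,(\QA/\QA\g)\otimes\chi)\cong H^j(\g,\QA/\QA\g).
\]
The middle group vanishes for $j>r$, and the last for $j<0$.

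(iii) Suppose that the twist by $Q$ is nonzero. By Lemma~\ref{twist}, the space
\[
  \CH=\{f\in\QA\mid fQ=0\}/\QA Q
\]
is nonzero. There exists $Q'\in\g_1$ with $H=QQ'+Q'Q$, so right multiplication by $H$ annihilates $\CH$.

Let $\mathfrak h$ be the span of $Q$ and $H$. The complex $C_*(\mathfrak h,\QA)$ is the cone of right multiplication by $H$ on the complex $\cdots\to\QA\to\QA$ with differential $Q$. Hence, for each $k>0$, the space $\CH$ injects into
\[
  \Tor_k^{U\mathfrak h}(\QA,\CC)=\Tor_k^{U\g}(\QA,U\g\otimes_{U\mathfrak h}\CC).
\]
The induced module is finite-dimensional, with trivial composition factors. It follows that $\Tor_k^{U\g}(\QA,\CC)\ne0$.
\end{proof}

If $\g$ has no nilpotent supercharge, the ring $\bar P$ in Lemma~\ref{duality} is zero, and neither hypothesis on $\QA$ is needed. This is the case for $N=1$ worldline supersymmetry, where flatness over $U\g_0=\CC[H]$ means the absence of torsion. Thus the cohomology lies in degrees $0$ and $1$ for every quantum $N=1$ system in which no nonzero polynomial in $H$ is a zero-divisor. Getzler \cite{G3} proved this for the Moyal quantization of the spinning particle.

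\end{document}
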